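\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar\rho}
\newcommand{\rt}{\tilde\rho}
\newcommand{\cb}{\bar c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{A Short Proof of Global Existence and Decay for a Quasilinear Hyperbolic-Parabolic Model of Vasculogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Di Russo and Sepe on global smooth solutions to a hyperbolic-parabolic model of vasculogenesis, in every dimension and with the original regularity of the data. A linear lemma with explicit constants eliminates the chemoattractant, and two standard estimates for the damped Euler equations finish the proof. The argument covers exactly those constant states for which the conclusion is true. The decay rates then follow without Green functions.
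\end{abstract}

\section{Introduction}

This note concerns the model of Gamba et al.\ \cite{Ga} for vasculogenesis, in which endothelial cells assemble into a vascular network by following a chemical that they secrete:
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\partial_t\rt+\nabla\cdot(\rt u)=0,\\
&\partial_t(\rt u)+\nabla\cdot(\rt u\otimes u)+\nabla P(\rt)=-\alpha\rt u+\mu\rt\nabla\tilde\phi,\\
&\partial_t\tilde\phi=D\Delta\tilde\phi+a\rt-b\tilde\phi .
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rt>0$ and velocity $u$ of the cells and the concentration $\tilde\phi$ of the chemoattractant, defined for $x\in\R^n$, $n\ge1$. The constants $\alpha,\mu,D,a,b$ are positive, and $P$ is smooth with $P'>0$ on $(0,\infty)$.

Di Russo and Sepe \cite{DS} obtained global solutions for small $H^s$ perturbations of a small constant state $(\rb,0,\frac ab\rb)$. Following \cite{HN,Yo}, they use entropy variables, a variable symmetrizer, and a Shizuta--Kawashima compensating matrix in Fourier space. They also derive decay rates from the Green function bounds of \cite{BHN}.

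Later work replaced the smallness of $\rb$ by the linear stability condition of Kowalczyk, Gamba and Preziosi \cite{KGP},
\begin{equation}\label{theta}
\theta:=\frac{a\mu\rb}{bP'(\rb)}<1 .
\end{equation}
The closest argument to ours is the energy method of Liu, Peng and Wang \cite{LPW} for $n=3$. They construct a Lyapunov functional for all three unknowns, modeled on the free energy plus a small corrector, and require one more derivative of the initial concentration. Chen, Wang and Wu \cite{CWW} removed this derivative for $n=s=3$, and proved instability for $\theta>1$. Crin-Barat, He and Shou \cite{CHS} treat all dimensions in critical Besov spaces, with separate analyses of low and high frequencies. These papers also contain finer asymptotic results, which we do not address.

We return to the idea in \cite{DS} of treating the hyperbolic and parabolic parts separately. The point is that, in terms of density and momentum, the first and third equations of \eqref{model} are \emph{exactly linear}. These two equations alone bound the work of the chemotactic force, and the force itself, with the explicit constant $a/b$ (Lemma \ref{key}). In each of the two basic estimates for the damped Euler equations, chemotaxis then costs at most the fraction $\theta$ of the pressure term. Thus no functional for the coupled system has to be constructed. There are no weighted energies, no corrector with a parameter to tune, and no frequency decomposition, and the concentration never enters a commutator. The two estimates are simply proved one after the other.

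The individual manipulations are classical. We use the symmetrizing variable of \cite{MUK,STW}, and test the velocity equation with the density gradient as in \cite{MN,Ka}. The integration by parts in Lemma \ref{key} is the one behind the free energy identity \cite{CS,LPW}, and the decay proof uses Schonbek's Fourier splitting \cite{Sc}. Our contribution is the decoupling. We quote only local existence and standard Sobolev calculus.

Section 2 interprets condition \eqref{theta}, and Section 3 puts the system in symmetric form. Section 4 proves global existence and Section 5 proves decay. Section 6, on which nothing else depends, shows that the statement is sharp.

\section{Modeling Background}

The cells in \eqref{model} are pushed apart by pressure and drawn together by chemotaxis. Heuristically, a slowly varying density produces the concentration $\tilde\phi\approx\frac ab\rt$. The two forces then combine into an effective pressure $P(\rt)-\frac{a\mu}{2b}\rt^{\,2}$, whose derivative at $\rb$ is $(1-\theta)P'(\rb)$. So \eqref{theta} says that repulsion prevails.

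If $P'$ stays positive up to zero density, then $\theta=O(\rb)$, and \eqref{theta} holds for all small $\rb$. It also holds for small $\rb$ when $P(\rt)=\rt^{\,\gamma}$ with $1<\gamma<2$. For $\gamma>2$ it fails for small $\rb$.

\section{System Properties}

Write $\rt=\rb+\rho$, $\tilde\phi=\frac ab\rb+\phi$ and $v=\rt u$, where $\rb>0$. The first and third equations of \eqref{model} become
\begin{equation}\label{lin}
\partial_t\rho+\nabla\cdot v=0,\qquad \partial_t\phi-D\Delta\phi+b\phi=a\rho .
\end{equation}

\subsection{The Symmetric Form}

Set
\[
\sigma=\int_{\rb}^{\rt}\frac{\sqrt{P'(z)}}{z}\,dz,\qquad c(\sigma)=\sqrt{P'(\rt)},\qquad \cb=c(0).
\]
Then $\rho$ is a smooth function of $\sigma$, with $\rho(0)=0$ and $\rho'(0)=\rb/\cb$. The first two equations of \eqref{model} are equivalent to
\begin{equation}\label{sym}
\left\{
\begin{aligned}
&\partial_t\sigma+u\cdot\nabla\sigma+c(\sigma)\nabla\cdot u=0,\\
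&\partial_tu+u\cdot\nabla u+c(\sigma)\nabla\sigma=-\alpha u+\mu\nabla\phi .
\end{aligned}
\right.
\end{equation}
With $V=(\sigma,u)$, the left-hand side is $\partial_tV+\sum_jA_j(V)\partial_jV$ for smooth symmetric matrices $A_j$. The entropy variable of \cite{DS}, which we need only to state the theorem, is
\[
W=(W_1,W_2)=\Big(\int_{\rb}^{\rt}\frac{P'(z)}{z}\,dz-\frac{|u|^2}{2},\ u\Big).
\]

\subsection{Sobolev Calculus}\label{calc}

As in \cite{DS}, $s$ is an integer with $s>[n/2]+1$, so that $s-1>n/2$. We write
\[
\ip fg_k=\sum_{|\beta|\le k}\int\partial^\beta f\cdot\partial^\beta g\,dx,\qquad
\|f\|_k^2=\ip ff_k,\qquad \nn f_k^2=\int_0^t\|f(\tau)\|_k^2\,d\tau .
\]
Constants $C$ depend only on $n,s,\rb,P$ and the coefficients of \eqref{model}.

We use the following standard facts (\cite[Chapter 2]{Ma}, \cite[Chapter 13]{Ta}). For integers $k>n/2$, the space $H^k$ is an algebra embedded in $L^\infty$. If $F$ is smooth near $0$ and $F(0)=0$, then $f\mapsto F(f)$ is continuous on a small ball of $H^k$, where $\|F(f)\|_k\le C\|f\|_k$. Finally, for $f\in H^s$ and $g\in H^{s-1}$,
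\begin{equation}\label{comm}
\|\partial^\beta(fg)-f\partial^\beta g\|_0\le C\|\nabla f\|_{s-1}\|g\|_{s-1},\qquad |\beta|\le s .
\end{equation}

Writing $F(f)=F'(0)f+F_1(f)f$ with $F_1(0)=0$, and $\nabla F(f)=F'(f)\nabla f$, we get for small $\|f\|_s$
\begin{equation}\label{comp}
\begin{aligned}
\|F(f)\|_s&\le(|F'(0)|+C\|f\|_s)\,\|f\|_s,\\
\|\nabla F(f)\|_{s-1}&\le(|F'(0)|+C\|f\|_s)\,\|\nabla f\|_{s-1}.
\end{aligned}
\end{equation}
The variables $V$, $W$ and $(\rho,v)$ are related by diffeomorphisms fixing the origin. When they are small in $H^s$, they therefore have comparable $H^s$ norms, and their gradients have comparable $H^{s-1}$ norms.

\section{Global Existence of Smooth Solutions}

System \eqref{sym}, coupled with the equation for $\phi$, is symmetric hyperbolic-parabolic. We start from the same local result as \cite{DS}, namely \cite[Theorem 2.9]{Ka}. It gives $\delta_0,T_0>0$ such that data with $\|V_0\|_s+\|\phi_0\|_s\le\delta_0$ have a unique solution on $[0,T_0]$ with
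\[
V\in C([0,T_0];H^s)\cap C^1([0,T_0];H^{s-1}),\quad
\phi\in C([0,T_0];H^s)\cap L^2(0,T_0;H^{s+1}).
\]

\begin{theorem}\label{main}
Let $n\ge1$, $s>[n/2]+1$ and $\theta<1$. There are $\delta,C>0$ such that, if $\|W_0\|_s+\|\phi_0\|_s\le\delta$, the Cauchy problem for \eqref{model} has a unique solution with
\[
W,\phi\in C([0,\infty);H^s),\qquad \nabla\phi\in L^2(0,\infty;H^s).
\]
For every $t>0$ it satisfies
\begin{multline}\label{est}
\|W(t)\|_s^2+\|\phi(t)\|_s^2+\int_0^t\big(\|W_2\|_s^2+\|\nabla W\|_{s-1}^2+\|\nabla\phi\|_s^2\big)\,d\tau\\
\le C\big(\|W_0\|_s^2+\|\phi_0\|_s^2\big).
\end{multline}
\end{theorem}

\begin{rmk}\label{compare}
This is Theorem 4.1 of \cite{DS} (we refer to the arXiv version of December 2011). The wording differs at three points, where the literal statement there needs correction.
\begin{enumerate}
\item[(a)] The hypotheses in \cite{DS} are that $P'>0$ and that $\rb$ is small. If $P'>0$ is understood up to zero density, they imply $\theta<1$. Otherwise they need not, but for $\theta\ge1$ the conclusion is false, by Proposition \ref{sharp}(i).
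\item[(b)] In \cite{DS} the terms in $W$ are bounded by $C\|W_0\|_s^2$ and those in $\phi$ by $C\|\phi_0\|_s^2$, with $C$ depending on both norms. This follows at once from \eqref{est}, unless exactly one norm is zero. In that case it is false in general, since $W\equiv0$ forces $\nabla\phi\equiv0$ and $\phi\equiv0$ forces $\rho\equiv0$.
\item[(c)] It is stated in \cite{DS} that $\phi\in L^2(0,\infty;H^{s+1})$. Theorem \ref{main} gives this on bounded time intervals, and on $(0,\infty)$ for all derivatives of orders $1$ to $s+1$. For $\phi$ itself it can fail, by Proposition \ref{sharp}(ii).
\end{enumerate}
\end{rmk}

\subsection{Linear Estimates for $\phi$}

\begin{lemma}\label{key}
Let $\rho,v,\phi\in C([0,t];H^s)$, with $\nabla\phi\in L^2(0,t;H^s)$, satisfy \eqref{lin}. Then
\begin{align}
\int_0^t\ip{v}{\nabla\phi}_s\,d\tau&\le\frac{a}{2b}\|\rho(t)\|_s^2+C\|\phi_0\|_s\nn v_s,\label{work}\\
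\nn{\nabla\phi}_{s-1}&\le\frac ab\nn{\nabla\rho}_{s-1}+C\|\phi_0\|_s,\label{force}\\
\|\phi(t)\|_s+\nn{\nabla\phi}_s&\le C\Big(\|\phi_0\|_s+\sup_{[0,t]}\|\rho\|_s+\nn{\nabla\rho}_{s-1}\Big).\label{rough}
\end{align}
\end{lemma}

\begin{proof}
The equations are linear with constant coefficients, so we may mollify in $x$ and compute with smooth functions. The free solution $\phi^*(\tau)=e^{-b\tau}e^{D\tau\Delta}\phi_0$ satisfies $\|\phi^*(t)\|_s^2+2D\nn{\nabla\phi^*}_s^2\le\|\phi_0\|_s^2$. Subtracting it from $\phi$ preserves \eqref{lin} and accounts for the terms in $\phi_0$. We may thus assume $\phi_0=0$.

Testing the equation for $\phi$ with $\partial_t\phi$ in $H^s$ gives
\[
a\int_0^t\ip{\rho}{\partial_t\phi}_s\,d\tau=\nn{\partial_t\phi}_s^2+\frac D2\|\nabla\phi(t)\|_s^2+\frac b2\|\phi(t)\|_s^2\ge\frac b2\|\phi(t)\|_s^2 .
\]
Since $\ip v{\nabla\phi}_s=\ip{\partial_t\rho}{\phi}_s$, an integration by parts in time yields
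\[
\int_0^t\ip v{\nabla\phi}_s\,d\tau\le\ip{\rho(t)}{\phi(t)}_s-\frac b{2a}\|\phi(t)\|_s^2\le\frac a{2b}\|\rho(t)\|_s^2 ,
\]
which is \eqref{work}. Testing instead with $-\Delta\phi$ in $H^{s-1}$ gives
\[
D\nn{\nabla^2\phi}_{s-1}^2+b\nn{\nabla\phi}_{s-1}^2\le a\nn{\nabla\rho}_{s-1}\nn{\nabla\phi}_{s-1}.
\]
This proves \eqref{force} and the bound on $\nn{\nabla\phi}_s$. Finally, $\|\phi(t)\|_s\le\frac ab\sup_{[0,t]}\|\rho\|_s$ by Duhamel's formula.
\end{proof}

\subsection{The Energy Estimate for $V$}

For a solution on $[0,t]$, put
\[
\eps=\|V_0\|_s+\|\phi_0\|_s,\qquad
N=N(t)=\sup_{[0,t]}\|V\|_s+\nn u_s+\nn{\nabla\sigma}_{s-1},\qquad R=\eps N+N^3 .
\]
We assume $N\le\delta_1$, where $\delta_1\le1$ is so small that \eqref{comp} applies, and we show that $N^2\le CR$. By \eqref{comp},
\begin{equation}\label{rs}
\|\rho\|_s\le\Big(\frac{\rb}{\cb}+CN\Big)\|\sigma\|_s,\qquad
\|\nabla\rho\|_{s-1}\le\Big(\frac{\rb}{\cb}+CN\Big)\|\nabla\sigma\|_{s-1}.
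\end{equation}
Hence \eqref{rough} gives
\begin{equation}\label{phiN}
\|\phi(t)\|_s+\nn{\nabla\phi}_s\le C(\eps+N).
\end{equation}

Apply $\partial^\beta$ to \eqref{sym} and test with $\partial^\beta V$ in $L^2$. For $|\beta|=s$ this is justified as usual by Friedrichs' mollifier lemma, since $A_j(V)$ is Lipschitz. For $1\le|\beta|\le s$, the symmetry of $A_j$ shows that the terms $A_j(V)\partial_jV$ contribute
\[
\sum_j\Big\langle\partial^\beta\big(A_j(V)\partial_jV\big)-A_j(V)\partial^\beta\partial_jV-\tfrac12\partial_j\big(A_j(V)\big)\partial^\beta V,\ \partial^\beta V\Big\rangle_0 .
\]
By \eqref{comm} and \eqref{comp}, this is $O(\|\nabla V\|_{s-1}^3)$. For $\beta=0$ they contribute
\[
\int u\cdot\Big(\tfrac12\nabla|V|^2-\sigma\nabla c(\sigma)\Big)dx=O\big(\|V\|_{L^\infty}\|u\|_0\|\nabla V\|_0\big).
\]
Both have time integral $O(N^3)$. Summing over $\beta$ and using $\|V_0\|_s^2\le\eps N$, we get
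\[
\frac12\|V(t)\|_s^2+\alpha\nn u_s^2\le CR+\mu\int_0^t\ip u{\nabla\phi}_s\,d\tau .
\]
Now $\rb u=v-\rho u$, with $\nn{\rho u}_s\le CN^2$ and $\nn v_s\le CN$. By \eqref{phiN}, \eqref{work} and \eqref{rs}, in this order,
\begin{align*}
\mu\int_0^t\ip u{\nabla\phi}_s\,d\tau&\le\frac{\mu}{\rb}\int_0^t\ip v{\nabla\phi}_s\,d\tau+CR\\
&\le\frac{a\mu}{2b\rb}\|\rho(t)\|_s^2+CR\le\frac\theta2\|\sigma(t)\|_s^2+CR .
\end{align*}
Since $\theta<1$, the term in $\sigma$ is absorbed by $\frac12\|V(t)\|_s^2$. As $R$ is nondecreasing in $t$, we conclude that
\begin{equation}\label{first}
\sup_{[0,t]}\|V\|_s^2+\nn u_s^2\le CR .
\end{equation}

\subsection{The Estimate for $\nabla\sigma$}

Let $X=\nn{\nabla\sigma}_{s-1}$. The second equation of \eqref{sym} reads
\[
\cb\,\nabla\sigma=\mu\nabla\phi-\partial_tu-\alpha u-q,\qquad q=u\cdot\nabla u+(c(\sigma)-\cb)\nabla\sigma .
\]
We test it with $\nabla\sigma$ in $L^2(0,t;H^{s-1})$. Since $H^{s-1}$ is an algebra, $\nn q_{s-1}\le CN^2$. By \eqref{force} and \eqref{rs},
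\[
\mu\nn{\nabla\phi}_{s-1}\le\theta\cb X+C(\eps+N^2).
\]
The first equation of \eqref{sym} gives $\|\partial_t\sigma\|_{s-1}\le C\|u\|_s$, so \eqref{first} implies
\[
-\int_0^t\ip{\partial_tu}{\nabla\sigma}_{s-1}\,d\tau
=-\ip u{\nabla\sigma}_{s-1}\Big|_0^t-\int_0^t\ip{\nabla\cdot u}{\partial_t\sigma}_{s-1}\,d\tau\le CR .
\]
(The identity holds for all $V\in C([0,t];H^s)\cap C^1([0,t];H^{s-1})$, by mollification.) Altogether,
\[
(1-\theta)\,\cb X^2\le\alpha\nn u_sX+CR .
\]
Young's inequality and \eqref{first} now give
\begin{equation}\label{second}
\nn{\nabla\sigma}_{s-1}^2\le CR .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By Section \ref{calc}, $\eps$ is comparable to $\|W_0\|_s+\|\phi_0\|_s$, and we may suppose $\eps>0$. Adding \eqref{first} and \eqref{second}, we find $C_0\ge1$ such that
\[
N(t)\le C_0\big(\eps+N(t)^2\big)\qquad\text{whenever }N(t)\le\delta_1 .
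\]
If $2C_0\eps\le\delta_1$ and $4C_0^2\eps<1$, this excludes the value $N(t)=2C_0\eps$. Since $N$ is continuous and $N(0)\le\eps$, we have $N(t)<2C_0\eps$ as long as the solution exists. By \eqref{phiN}, also $\|\phi(t)\|_s+\nn{\nabla\phi}_s\le C\eps$.

For small $\delta$, therefore, $\|V(t)\|_s+\|\phi(t)\|_s$ stays below $\delta_0$. Applying the local theorem at the times $0,T_0,2T_0,\dots$ gives a unique global solution. Since $W_2=u$, the bounds just obtained and \eqref{comp} give \eqref{est}.
\end{proof}

\section{Asymptotic Behavior}

The decay rates of \cite[Theorems 5.1 and 5.2]{DS} follow from \eqref{est} and a bound on low frequencies.

\begin{theorem}
In Theorem \ref{main}, take $\delta$ sufficiently small and suppose that
\[
M:=\|(\rho_0,v_0,\phi_0)\|_{L^1}+\|(\rho_0,v_0,\phi_0)\|_s<\infty .
\]
Then
\[
\|(\rho,v,\phi)(t)\|_s+\|(\rho,v,\phi)(t)\|_{L^\infty}\le CM(1+t)^{-n/4}.
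\]
If $\phi_0\in H^{s+1}$, then also $\|\phi(t)\|_{s+1}\le C(M+\|\phi_0\|_{s+1})(1+t)^{-n/4}$.
\end{theorem}

\begin{proof}
Let $E=\|(\rho,v,\phi)\|_s^2$ and $G=\|v\|_0^2+\|\nabla(\rho,v,\phi)\|_{s-1}^2$. For small $\delta$, Theorem \ref{main} applies from any initial time, so
\begin{equation}\label{restart}
E(t)+\int_\tau^tG\le CE(\tau),\qquad 0\le\tau\le t .
\end{equation}
The momentum equation is $\partial_tv+\alpha v=\nabla(\mu\rb\phi-\cb^2\rho)+Q$, where
\[
Q=\mu\rho\nabla\phi-\nabla\cdot(v\otimes u)-(P'(\rt)-\cb^2)\nabla\rho .
\]
Since $\|Q\|_{L^1}\le C\sqrt{EG}$, \eqref{restart} gives $\int_0^t\|Q\|_{L^1}\le CE(0)\sqrt t\le CM\sqrt t$.

Let $t\ge\lambda\ge1$ and $|\xi|^2\le\lambda/t$. For $\tau\le t$ put $m(\tau)=M+\sup_{[0,\tau]}|\hat\rho(\xi,\cdot)|$. For almost every such $\xi$, Duhamel's formula for $\hat\phi$ and for $\hat v$ gives
\[
|\hat\phi(\xi,\tau)|\le Cm(\tau),\qquad
\alpha\int_0^\tau|\hat v(\xi,\cdot)|\le M+C|\xi|\int_0^\tau m+CM\sqrt t .
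\]
As $\partial_t\hat\rho=-i\xi\cdot\hat v$, it follows that $m(\tau)\le C\sqrt\lambda\,M+\frac{C\lambda}t\int_0^\tau m$. By Gronwall's lemma, $m(t)\le C_\lambda M$.

Splitting $\|(\rho,\phi)\|_0^2$ at $|\xi|^2=\lambda/t$ by Plancherel's theorem, we obtain
\[
E(\tau)\le C_\lambda M^2t^{-n/2}+\frac{2t}{\lambda}G(\tau),\qquad \tau\le t .
\]
Using \eqref{restart} twice,
\[
E(t)\le\frac Ct\int_{t/2}^tE\le C_\lambda M^2t^{-n/2}+\frac{C_1}{\lambda}E(t/2),
\]
with $C_1\ge1$ independent of $\lambda$. Choose $\lambda=2^{n/2+1}C_1$. Then $y(t)=t^{n/2}E(t)$ satisfies $y(t)\le CM^2+\frac12y(t/2)$ for $t\ge\lambda$, and $y(t)\le CM^2$ for $t\le\lambda$. Taking suprema over bounded intervals gives $y\le CM^2$ for all times.

This proves the $H^s$ bound, and the $L^\infty$ bound follows by Sobolev embedding. The last assertion follows from
\[
\|\phi(t)\|_{s+1}\le e^{-bt}\|\phi_0\|_{s+1}+C\int_0^te^{-b(t-\tau)}\big(1+(t-\tau)^{-1/2}\big)\|\rho(\tau)\|_s\,d\tau .\qedhere
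\]
\end{proof}

\section{Sharpness of the Statement}

We finally justify points (a) and (c) of Remark \ref{compare}. For $n=3$ and $\theta>1$, instability was proved by spectral analysis in \cite{CWW}.

\begin{prop}\label{sharp}
\textup{(i)} Let $\theta\ge1$. There are no $\delta,K>0$ such that all data with $\|W_0\|_s+\|\phi_0\|_s\le\delta$ have a global solution, in the class of Theorem \ref{main}, satisfying for all $t$
\[
\rt\le K,\qquad \|\phi(t)\|_0+\nn u_0+\nn{\nabla\phi}_0\le K .
\]
\textup{(ii)} Let $\theta<1$. There are arbitrarily small data in $H^s$ for which $\phi\notin L^2(0,\infty;L^2)$.
\end{prop}

\begin{proof}
Write $f_L(x)=L^{-n/2}f(x/L)$ for $L\ge1$. Here $C$ may also depend on the profiles chosen below. For a test function $\chi$, \eqref{lin} gives $\ip{\rho(\tau)}\chi_0\ge\ip{\rho_0}\chi_0-\sqrt t\,\nn v_0\|\nabla\chi\|_0$ for $\tau\le t$. Testing the equation for $\phi$ with $\chi$, we deduce
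\begin{equation}\label{test}
\begin{aligned}
at\ip{\rho_0}\chi_0\le{}& at^{3/2}\nn v_0\|\nabla\chi\|_0+\ip{\phi(t)-\phi_0}\chi_0\\
&+\int_0^t\ip\phi{(b-D\Delta)\chi}_0\,d\tau .
\end{aligned}
\end{equation}

(i) Suppose that $\delta$ and $K$ exist. Take $g=\nabla\cdot Y$ with $Y\in C_c^\infty$ and $\|g\|_0=1$, so that $g_L=\nabla\cdot(LY_L)$. For a small fixed $\eta>0$, the data $\rho_0=\eta g_L$, $u_0=0$, $\phi_0=\frac ab\rho_0$ are admissible for all $L$.

Define $\Pi\ge0$ by $\Pi(0)=\Pi'(0)=0$ and $\Pi''(\rho)=P'(\rt)/\rt$. Testing the momentum equation with $u$ and the equation for $\phi$ with $\frac\mu a\partial_t\phi$ gives the free energy identity
\begin{gather*}
\mathcal F'=-\alpha\int\rt|u|^2dx-\frac\mu a\|\partial_t\phi\|_0^2,\\
\mathcal F:=\int\Big(\frac{\rt|u|^2}2+\Pi(\rho)-\mu\rho\phi+\frac\mu{2a}\big(b\phi^2+D|\nabla\phi|^2\big)\Big)dx .
\end{gather*}
Since $\rho(t)=\nabla\cdot\big(\eta LY_L-\int_0^tv\big)$ and $\nn v_0\le K^2$,
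\[
\mathcal F(t)\ge-\mu\ip{\rho(t)}{\phi(t)}_0\ge-\mu\big(\eta L\|Y\|_0+K^2\sqrt t\,\big)\|\nabla\phi(t)\|_0 .
\]
The right-hand side tends to zero along a sequence $t\to\infty$, because $\|\nabla\phi\|_0^2$ is integrable. As $\mathcal F$ is nonincreasing, $\mathcal F\ge0$. Hence, for all $t$,
\[
0\le\frac\alpha K\nn v_0^2\le\mathcal F(0),\qquad\text{while}\qquad
\lim_{L\to\infty}\mathcal F(0)=\frac{\cb^2}{2\rb}(1-\theta)\eta^2 .
\]
If $\theta>1$, this is a contradiction for every large $L$.

If $\theta=1$, then $\nn v_0\to0$ as $L\to\infty$, uniformly in $t$. Take $\chi=g_L$ and $t=\lambda L^2$ in \eqref{test}. After an integration by parts, the last term is at most $CL\sqrt t\,\nn{\nabla\phi}_0$. Dividing by $L^2$ and letting $L\to\infty$ gives $a\lambda\eta\le CK\sqrt\lambda$, which is false for large $\lambda$.

(ii) Take $\rho_0=\eta(1+|x|^2)^{-n/4-1/8}\in H^s$, $u_0=0$ and $\phi_0=\frac ab\rho_0$, with $\eta>0$ small. Let $0\le g\in C_c^\infty$, $g\ne0$. Then $\ip{\rho_0}{g_L}_0\ge\eta L^{-1/4}/C$. With $\chi=g_L$ and $t=L$, \eqref{test} and \eqref{est} give
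\[
\eta L^{3/4}\le CL^{1/2}\big(1+\|\phi\|_{L^2(0,L;L^2)}\big).
\]
Letting $L\to\infty$ proves the claim.
\end{proof}

\end{document}
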